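\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}
\title{Balanced trees and a refined count of rigid quadrangulations}
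\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zonneveld used a tree bijection to count based rigid quadrangulations by their number of convex corners.
We extend his formula to four weights, one for each direction in which a corner can point, and to $k$-fold bases for every $k$.
We also obtain the count with separate weights for right- and left-tangential corners, which correspond to the local minima and maxima of colorful quadrangulations.

The proof is a bijection with the balanced binary trees of Bousquet-M\'elou and Elvey Price, whose existence was an open problem.
It turns either set of statistics into the four kinds of leaves of these trees.
As a consequence, the number of rigid quadrangulations with prescribed numbers of corners in the four directions is a symmetric function of these four numbers.
\end{abstract}

\section{Introduction}

Rigid quadrangulations are the combinatorial types of generic flat disks whose sides meet at right angles.
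Budd \cite{Budd} introduced them as a solvable model for the random flat disks that Ferrari \cite{Ferrari} proposed in JT gravity, and Ang \cite{Ang} has since obtained a conformal scaling limit for the associated Boltzmann disks.

Their enumeration goes back to colorful quadrangulations, with which they are in bijection \cite{Budd}.
Bousquet-M\'elou and Elvey Price counted these by solving functional equations, first by size \cite{BEP20} and then by size and number of local minima \cite{BEP25}.
They noticed that the same series count a simple family of balanced binary trees, and asked for a bijection.
Zonneveld \cite{Zon} gave the first bijective proof of the one-variable formula, using different trees.
He left open how to reach the balanced trees, how to follow local minima, and how to treat Budd's $k$-fold bases, which have been counted for $k\le2$ \cite[Corollary~7]{Budd}.
More recently, Albenque, Duchi and Schabanel \cite{ADS} solved the analogous bijective problem for the ice model.
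Their construction restricts to colorful quadrangulations, but gives a third family of trees, and they point out that the bijection with balanced trees is still missing.

In this paper we construct that bijection and answer the two other questions.
This leads to a version of Zonneveld's main theorem with four variables instead of one.

\subsection{Rigid quadrangulations}

Consider a quadrangulation of the disk with a simple boundary, in which inner vertices have degree $4$.
Boundary vertices must have degree $2$, $3$ or $4$, and are called \emph{convex corners}, \emph{straight vertices} and \emph{concave corners} accordingly.
A \emph{ray} is a maximal path of inner edges that goes straight through inner vertices.
The quadrangulation is \emph{rigid} if each ray runs from a concave corner to a straight vertex.
A \emph{side} is the part of the boundary between two consecutive corners, and its length is its number of edges.
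Unless stated otherwise, one convex corner is chosen as the \emph{root}.

Viewing the faces as squares gives a flat disk, which we immerse in the plane with the root as a south-east corner.
The \emph{turning number} of a non-root convex corner is the number of convex corners minus the number of concave corners strictly between the root and that corner, in counterclockwise order.
The corner is \emph{right-tangential} or \emph{left-tangential} if the shortest path from it to the root starts along the boundary, to the right or to the left as seen from inside the disk.
This does not depend on the widths given to the rows and columns \cite[Section~1.4]{Budd}.

We sort the non-root convex corners into four classes $0,1,2,3$ in two different ways.
\begin{itemize}
\item \emph{By direction.} The class is the turning number modulo $4$. The classes $0,1,2,3$ consist of the north-east, north-west, south-west and south-east corners.
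\item \emph{By tangency.} Right-tangential corners have class $0$ and left-tangential corners have class $2$. Any other corner has class $1$ if its turning number is odd, and class $3$ if it is even.
\end{itemize}
A corner of class $i$ has weight $t_i$.
We write $\bt=(t_0,t_1,t_2,t_3)$ and read indices modulo $4$.

\subsection{Based rigid quadrangulations}

Let $p>0$.
A rigid quadrangulation is \emph{base-$p$} if the side that leaves the root clockwise, called the \emph{base}, has length $p$ and ends in a convex corner.
As in \cite{Zon}, a \emph{base-$(-p)$} rigid quadrangulation is a based one, of any positive base-length, with $p-1$ extra \emph{open} rays that start on the base and end on straight vertices.
Let $F^{(p)}(\bt)$ be the generating function of base-$p$ rigid quadrangulations, in which all convex corners except the two ends of the base are weighted.

For $\bn\in\Z_{\ge0}^4\setminus\{0\}$ we write $|\bn|=\sum_i n_i$, $\bn!=\prod_i n_i!$ and $\bR^\bn=\prod_iR_i^{n_i}$.
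We use the conventions $\binom ab=[z^b](1+z)^a$ for all $a,b\in\Z$, and $1/(-1)!=0$.

\begin{theorem}\label{thm:main}
Let $S(\bt)$ be the unique formal power series without constant term such that
\begin{equation}\label{eq:S}
S=\sum_{|\bn|\ge2}(|\bn|-1)!\,(|\bn|-2)!^2\prod_{i=0}^3\frac{R_i^{n_i}}{n_i!\,(n_i+n_{i+1}-1)!},
\qquad R_i=t_i-S.
\end{equation}
Whether corners are classified by direction or by tangency,
\begin{equation}\label{eq:main}
F^{(p)}(\bt)=
\begin{dcases}
\sum_{\bn}\frac{(|\bn|-1)!}{\bn!}\binom{|\bn|-2}{n_1+n_2-1}\binom{|\bn|-p-2}{n_0+n_1-p-1}\bR^\bn&\text{for }p>0,\\
\sum_{\bn}\frac{(|\bn|-1)!}{\bn!}\binom{|\bn|-2}{n_1+n_2-1}\binom{|\bn|-p-3}{n_0+n_1-2}\bR^\bn&\text{for }p<0.
\end{dcases}
\end{equation}
\end{theorem}

The first terms are $S=t_0t_2+t_1t_3+\cdots$, $F^{(1)}=t_0t_1(1+t_2+t_3+\cdots)$ and $F^{(2)}=t_0t_1(t_0+t_1+\cdots)$.
When all weights are equal, Theorem~\ref{thm:main} becomes \cite[Theorem~1]{Zon}; see Remark~\ref{rem:equal}.
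It also determines the count without a base.

\begin{corollary}\label{cor:sym}
For either classification, the generating function of rooted rigid quadrangulations, with the root not weighted, is
\begin{equation}\label{eq:Z}
Z(\bt)=\tfrac12\bigl(F^{(1)}-t_0t_1+(t_2-t_3)F^{(-1)}\bigr).
\end{equation}
Moreover, let $N_\bn$ be the number of unrooted rigid quadrangulations, with a choice of north, that have $n_i$ convex corners of direction $i$.
Then $N_\bn$ is invariant under all $24$ permutations of $n_0,n_1,n_2,n_3$.
\end{corollary}

Rotations and reflections explain only eight of these permutations.
For example, $N_{(2,2,1,1)}=3$ counts two T-shapes and a U-shape, while $N_{(2,1,2,1)}=3$ counts rectangles with two opposite corners removed.
Through Budd's bijection, $Z(tv,t,tw,t)$ counts colorful quadrangulations by vertices, local minima and local maxima.
The case $w=1$ is the problem solved in \cite[Theorem~1.1]{BEP25}, which is equivalent to counting planar Eulerian orientations by edges and vertices.

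\subsection{Balanced trees}

A \emph{signed tree} is a rooted plane binary tree with at least two leaves and a sign $\pm1$ on each edge.
Its \emph{charge} is half the sum of the signs, and it is \emph{balanced} if the charge is zero.
It is \emph{primitive} if no subtree rooted at a non-root inner vertex is balanced.
The primitive balanced trees are the trees proposed in \cite{BEP20}.

A \emph{branch} is an edge together with all its descendants, and its \emph{sum} is the sum of its signs, which is odd.
Each leaf has a \emph{type}, which depends on its position and on the sign of its edge:
\[
0:\ \text{left},\,+\qquad\quad 1:\ \text{right},\,+\qquad\quad 2:\ \text{left},\,-\qquad\quad 3:\ \text{right},\,-.
\]

\begin{theorem}\label{thm:trees}
For each of the two classifications there are explicit recursive bijections as follows.
\begin{enumerate}[label=(\roman*)]
\item For $c\ge1$, rigid quadrangulations of positive base-length, in which $c-1$ of the rays ending on the base are marked, correspond to primitive signed trees of charge $c$.
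The number of weighted corners of class $i$ equals the number of leaves of type $i$.
\item Base-$1$ rigid quadrangulations correspond to primitive balanced trees whose left branch at the root has positive sum.
The number of weighted corners of class $i$ equals the number of leaves of type $-i \bmod 4$.
\end{enumerate}
\end{theorem}

Reversing all signs gives the other half of the primitive balanced trees.
Apart from the rectangle, base-$1$ rigid quadrangulations are equivalent to rooted colorful quadrangulations of the sphere (see Section~\ref{sec:enum}).
So part (ii) is the bijection asked for in \cite{BEP20,Zon}, and its tangency version sends local minima to leaves of type $0$.

\subsection{Double and \texorpdfstring{$k$}{k}-fold bases}

A based rigid quadrangulation is \emph{double based} if the second side at the root, the \emph{co-base}, also ends in a convex corner.
This is the convention of \cite{Budd}, and the mirror image of that of \cite{Zon}.
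Let $B_{p,q}(\bt)$ count those with base-length $p\geq1$ and co-base-length $q\geq1$, weighting the convex corners that lie on neither side.

In any rooted rigid quadrangulation, the boundary from the root clockwise to the next convex corner consists of some number $k$ of sides, of lengths $\ell_1,\dots,\ell_k$, separated by concave corners.
This is its \emph{$k$-fold base}.
Let $F^{(\ell_1,\dots,\ell_k)}(\bt)$ be the corresponding generating function, again with the two ends of the base not weighted.

\begin{theorem}\label{thm:kfold}
With $R_i$ as in \eqref{eq:S}, put
\begin{equation}\label{eq:Delta}
\Delta_{p,q}=\sum_{\bn}\frac{(|\bn|-1)!}{\bn!}\binom{|\bn|-p-1}{n_0+n_1-p}\binom{|\bn|-q-1}{n_1+n_2-q}\bR^\bn .
\end{equation}
For either classification,
\begin{equation}\label{eq:B}
1+\sum_{p,q\ge1}B_{p,q}\,y^p\xi^q=\exp\Bigl(\sum_{p,q\ge1}\Delta_{p,q}\,y^p\xi^q\Bigr).
\end{equation}
For all $k\ge2$ and $\ell_1,\dots,\ell_k\ge1$, and with $a_k=0$,
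\begin{equation}\label{eq:kfold}
F^{(\ell_1,\dots,\ell_k)}(\bt)=\sum_{\substack{a_1,\dots,a_{k-1}\ge0\\ b_1,\dots,b_{k-1}\ge1}}
F^{(\ell_1+a_1)}(\bt)\prod_{i=1}^{k-1}\binom{a_i+b_i-1}{a_i}B_{\ell_{i+1}+a_{i+1},\,b_i}(\bt^{[i]}).
\end{equation}
Here $\bt^{[i]}=(t_i,t_{i+1},t_{i+2},t_{i+3})$ for the classification by direction.
For the classification by tangency, $\bt^{[i]}=\bt$ if $i$ is even and $\bt^{[i]}=(t_0,t_3,t_2,t_1)$ if $i$ is odd.
\end{theorem}

The series $B_{p,q}$ has order at least $\max(p,q)$, so only finitely many terms of \eqref{eq:kfold} contribute in each degree.
For equal weights, \eqref{eq:B} is known \cite{BEP20,Budd,Zon}.

\subsection{Sketch of proof and outline}

In section~\ref{sec:cut} we use Budd's bijection to pass to colorful quadrangulations with a boundary, and we cut these along level lines.
Cutting along one line produces two smaller maps and a word in two letters.
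The main idea, in section~\ref{sec:trees}, is to store the runs of this word as marks on the two boundaries.
The marked maps then decompose exactly as signed trees do.

In section~\ref{sec:tangency} we cut along all lines that meet the boundary, and obtain a bijection that turns tangency into direction.
Section~\ref{sec:enum} counts the trees and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}.
Section~\ref{sec:bases} proves Theorem~\ref{thm:kfold}, and section~\ref{sec:outlook} lists what remains open.

\section{Cutting colorful quadrangulations}\label{sec:cut}

A \emph{labeled disk} is a planar map with an outer face and integer labels on its vertices, such that every inner face is a quadrangle labeled $(j-1,j,j+1,j)$ for some $j$, and adjacent labels differ by one.
The boundary need not be simple, and a single vertex is allowed.
The \emph{contour} is the cyclic sequence of labels of the outer corners.
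A \emph{colorful quadrangulation} of the sphere is defined in the same way, without an outer face.

A \emph{$j$-patch} of half-perimeter $p\ge1$ is a labeled disk with contour $(j,j+1)^p$, rooted at an outer corner labeled $j$.
A \emph{patch} is a $0$-patch.
Rooting at a corner labeled $j+1$ is equivalent, since the root can be moved by one step, and we make such moves without comment.
Let $P^{(j)}_p(\bt)$ count $j$-patches of half-perimeter $p$, with weight $t_i$ for each vertex labeled $i$.
It depends only on $j$ modulo $4$.
By Euler's formula it has order at least $p+1$.

The following theorem is the only result on rigid quadrangulations that we import.

\begin{theorem}[Budd {\cite[Theorems 2, 4, 5 and Corollary 6]{Budd}}]\label{thm:Budd}
There is a bijection $\Psi$ from rooted rigid quadrangulations to colorful quadrangulations of the sphere with a marked face $(0,1,2,1)$, with the following properties.
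\begin{enumerate}[label=(\alph*)]
\item Non-root convex corners correspond to vertices, and turning numbers to labels.
Right-tangential (left-tangential) corners whose tangential side has length $\ell$ correspond to local minima (maxima) of degree $\ell$.
\item If $\br$ is base-$p$ with $p>0$, one obtains a patch $\Psi^{\mathrm b}(\br)$ of half-perimeter $p$ by deleting from $\Psi(\br)$ the vertex that corresponds to the end of the base, and $p$ edges.
The map $\Psi^{\mathrm b}$ is a bijection onto these patches.
\item Such an $\br$ is double based with co-base-length $q$ if and only if the root vertex of $\Psi^{\mathrm b}(\br)$ has degree $q$ and all its neighbors are labeled $1$.
\end{enumerate}
\end{theorem}

The end of the base is left-tangential and has turning number $2$.
So the vertex deleted in (b) is a local maximum of degree $p$, and the deleted edges are its edges.
The faces around it merge into a face with labels $0$ and $1$ only, which must be the outer face.
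Hence $\Psi(\br)$ is the patch with one extra vertex, labeled $2$ and joined to all outer corners labeled $1$.

We therefore define the \emph{class} of a vertex of a patch as follows.
It is $0$ for a local minimum, and $2$ for a local maximum that is not on the outer face.
Any other vertex has class $1$ if its label is odd, and class $3$ if it is even.
Under $\Psi^{\mathrm b}$, directions become labels modulo $4$ and tangency classes become classes.
In particular $F^{(p)}=P^{(0)}_p$ for $p>0$ when corners are classified by direction.

\subsection{One level line}

Call an edge with labels $j$ and $j+1$ a \emph{$j$-edge}.
An inner face has either no or exactly two sides that are $j$-edges.
If it has two, we give it the letter $\sD$ when its labels are $(j-1,j,j+1,j)$, and $\sU$ when they are $(j,j+1,j+2,j+1)$.
Starting from the outer face through a $j$-edge and continuing through $j$-edges, we follow a \emph{level line} until it returns to the outer face.
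The letters of the faces that it visits form its \emph{word}.
Cutting along such lines is a standard tool for loop models on maps \cite{BBG}.

\begin{lemma}\label{lem:cut}
Consider a level line of $j$-edges whose word has $\alpha$ letters $\sD$ and $\beta$ letters $\sU$.
Deleting the $\alpha+\beta+1$ edges that it crosses leaves two labeled disks.
The contour of the lower one is the part of the old contour on the side of the labels $j$, closed up by $\alpha$ excursions $j,j-1,j$.
The contour of the upper one is the other part, closed up by $\beta$ excursions $j+1,j+2,j+1$.

Conversely, two labeled disks with such marked stretches of contour, together with any word with $\alpha$ letters $\sD$ and $\beta$ letters $\sU$, arise in exactly one way.
An empty stretch is a marked corner.
\end{lemma}

\begin{proof}
The line visits each inner face at most once, so it is a simple cycle of the dual map.
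The crossed edges thus form a minimal cut, and deleting them leaves two components.
A face $\sD$ leaves the path $j,j-1,j$ on one side of the line and a single corner labeled $j+1$ on the other.
A face $\sU$ leaves a single corner labeled $j$ and the path $j+1,j+2,j+1$.
This gives the contours.

For the inverse, place the two stretches opposite each other and join their starting corners by an edge.
For each letter, advance by one excursion along the lower disk if it is $\sD$ and along the upper disk if it is $\sU$, and draw the next edge.
\end{proof}

The next lemma is the peeling step of \cite{Budd} and \cite[Proposition~9.3]{BEP25}.
We prove it in the form that we need.

\begin{lemma}\label{lem:peel}
Patches of half-perimeter $p\ge1$ are in bijection with the disjoint union of the following three sets:
\begin{enumerate}[label=(\alph*)]
\item pairs of patches of half-perimeters $p',p''\ge0$ with $p'+p''=p-1$;
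\item triples consisting of a patch of half-perimeter $p+\alpha$, a $2$-patch of half-perimeter $\beta$, and a word with $\alpha$ letters $\sA$ and $\beta$ letters $\sB$, where $\alpha,\beta\ge0$;
\item a second copy of the set in (b).
\end{enumerate}
Half-perimeter $0$ stands for a single vertex.
It is labeled $0$ or $1$ for the first or second patch in (a), $2$ in (b), and $3$ in (c).
The bijection preserves the vertices and their labels modulo $4$.
\end{lemma}

\begin{proof}
Delete the edge $e$ that follows the root corner on the contour.
If $e$ is a bridge, we get (a).
Otherwise an inner face merges with the outer face, and the step $0,1$ of the contour is replaced by $0,1,2,1$ or by $0,-1,0,1$.
This is undone by drawing $e$ again.

In the first case exactly two steps of the new contour are $1$-edges, so a level line joins them.
By Lemma~\ref{lem:cut} we get a patch of half-perimeter $p+\alpha$, a disk with contour $(2,3)^\beta$ or a single vertex labeled $2$, and a word.
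This is (b), with $\sA=\sD$ and $\sB=\sU$.

In the second case we cut along the line that joins the two $(-1)$-edges.
The upper disk is a patch, and the lower disk has contour $(-2,-1)^\beta$ or is a single vertex labeled $-1$.
Adding $4$ to the labels of the lower disk gives (c), with $\sA=\sU$ and $\sB=\sD$.
\end{proof}

\subsection{All level lines from the boundary}

In a patch $\bq$ of half-perimeter $p\geq1$, level lines join the $2p$ steps of the contour in a non-crossing pairing.
The \emph{skeleton} of $\bq$ is this pairing together with the words of the $p$ lines, each read from its first end.
The lines divide $\bq$ into $p+1$ \emph{regions}.
A region is \emph{lower} or \emph{upper} according to whether its outer corners are labeled $0$ or $1$.
With the lines as edges, the regions form a plane tree, rooted at the lower region that contains the root corner.

Deleting all crossed edges leaves one \emph{component} in each region.
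We root it at the first outer corner of $\bq$ that it contains.

\begin{lemma}\label{lem:skeleton}
Patches correspond bijectively to skeletons with a component chosen in each region, as follows.
A lower region whose lines carry $\alpha$ letters $\sD$ in total contains a $(-1)$-patch of half-perimeter $\alpha$, or a single vertex labeled $0$ if $\alpha=0$.
An upper region whose lines carry $\beta$ letters $\sU$ in total contains a $1$-patch of half-perimeter $\beta$, or a single vertex labeled $1$ if $\beta=0$.

The endpoints of the deleted edges are exactly the outer vertices of the components that are labeled $0$ or $1$.
\end{lemma}

\begin{proof}
The lines visit disjoint sets of inner faces, so we can apply Lemma~\ref{lem:cut} to them one after the other.
All steps of the original contour disappear, and the new contours consist only of the inserted excursions.
Each excursion starts and ends at an endpoint of a deleted edge.
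The skeleton and the root of a component determine which stretch of its contour belongs to which line, so every cut can be undone.
\end{proof}

\section{The tree bijection}\label{sec:trees}

For $c\ge1$, let $\cM_c$ be the set of patches equipped with a composition of their half-perimeter into $c$ positive parts.
Let $\cM_{-c}$ be the same set for $2$-patches.
Let $\cM_0$ be the set of $1$-patches and $(-1)$-patches of half-perimeter $1$, with no further data.

We also need a variant in which one part may vanish.
For $\varepsilon\in\{0,1\}$ and $i\ge0$, let $\cB^\varepsilon_i$ be the set of patches of half-perimeter $p\ge0$ equipped with a sequence
\[
(p_0;p_1,\dots,p_i),\qquad p_0\ge0,\quad p_1,\dots,p_i\ge1,\quad p_0+\dots+p_i=p.
\]
Here the patch of half-perimeter $0$ is a single vertex labeled $\varepsilon$.
Let $\cB^\varepsilon_{-1-i}$ be obtained from $\cB^\varepsilon_i$ by adding $2$ to all labels.
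Separating the cases $p_0=0$ and $p_0>0$ gives
\begin{equation}\label{eq:branch}
\cB^\varepsilon_i\cong
\begin{cases}
\cM_i\sqcup\cM_{i+1}&\text{if }i\ne0,-1,\\
\{\text{a vertex labeled }\varepsilon\}\sqcup\cM_1&\text{if }i=0,\\
\cM_{-1}\sqcup\{\text{a vertex labeled }\varepsilon+2\}&\text{if }i=-1.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:split}
For every $c\in\Z$ there is a bijection
\[
\cM_c\longrightarrow\bigsqcup_{i+j=c-1}\cB^0_i\times\cB^1_j
\]
that preserves the vertices and their labels modulo $4$.
\end{proposition}

\begin{proof}
Let $c\ge1$, and apply Lemma~\ref{lem:peel} to a patch with composition $(p_1,\dots,p_c)$.

In case (a), view the composition as a row of $p$ cells divided into $c$ blocks, and remove cell number $p'+1$.
To its left lie $i$ whole blocks and a possibly empty remainder, with $p'$ cells in total.
To its right lie $j=c-1-i$ whole blocks and a possibly empty remainder.
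With these sequences the two patches become an element of $\cB^0_i\times\cB^1_j$.
This is reversible, and gives all terms with $i,j\ge0$.

In cases (b) and (c), let $k$ be the number of factors $\sB\sA$ in the word.
The word has a unique expression
\begin{equation}\label{eq:runs}
\sA^{\alpha_0}\,\sB^{\beta_1}\sA^{\alpha_1}\cdots\sB^{\beta_k}\sA^{\alpha_k}\,\sB^{\beta_0}
\end{equation}
with $\alpha_0,\beta_0\ge0$ and all other exponents positive.
Equip the patch and the $2$-patch with the sequences
\[
(\alpha_0;\alpha_1,\dots,\alpha_k,p_1,\dots,p_c)\qquad\text{and}\qquad(\beta_0;\beta_1,\dots,\beta_k).
\]
Their sums are $p+\alpha$ and $\beta$, as required.
Conversely, any two such sequences determine the word and the composition.
The patch is not a single vertex, so it may be viewed as an element of either $\cB^0_{c+k}$ or $\cB^1_{c+k}$.
Thus case (b) gives $\cB^0_{-1-k}\times\cB^1_{c+k}$ and case (c) gives $\cB^0_{c+k}\times\cB^1_{-1-k}$, for all $k\ge0$.
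These are the remaining terms.

Shifting labels by $2$ modulo $4$ exchanges $\cM_c$ with $\cM_{-c}$, and $\cB^\varepsilon_i$ with $\cB^\varepsilon_{-1-i}$.
This settles $c\le-1$.

For $c=0$, cut along the level line that joins the two steps of the contour, and distribute the runs of its word as in \eqref{eq:runs}.
For a $1$-patch, the lower disk is a patch or a vertex labeled $1$, and the upper disk is a $2$-patch or a vertex labeled $2$.
So the $1$-patches give $\bigsqcup_{k\geq0}\cB^0_{-1-k}\times\cB^1_k$.
In the same way the $(-1)$-patches give $\bigsqcup_{k\geq0}\cB^0_k\times\cB^1_{-1-k}$.
\end{proof}

\begin{proposition}\label{prop:trees}
For every $c\in\Z$ there is a bijection from $\cM_c$ to primitive signed trees of charge $c$, which sends vertices with label $i$ modulo $4$ to leaves of type $i$.
\end{proposition}

\begin{proof}
A primitive tree of charge $c$ consists of a left and a right branch, with sums $2i+1$ and $2j+1$ where $i+j=c-1$.
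Each branch is an edge followed by a leaf or by a primitive tree of non-zero charge, and any two such branches may be combined.

A branch of sum $2i+1$ is either a positive edge followed by charge $i$, or a negative edge followed by charge $i+1$, where charge $0$ means a leaf.
Put $\varepsilon=0$ for left branches and $\varepsilon=1$ for right branches.
Then the leaf has type $\varepsilon$ if $i=0$, and type $\varepsilon+2$ if $i=-1$.
This is the same alternative as \eqref{eq:branch}.

So trees and marked patches have the same recursive decomposition.
Both pieces in Proposition~\ref{prop:split} have fewer vertices than the original, so induction on the number of vertices defines the bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}, by direction]
Marking $c-1$ of the $p-1$ rays that end on the base amounts to choosing a composition of $p$ into $c$ parts.
So (i) follows by composing $\Psi^{\mathrm b}$ with Proposition~\ref{prop:trees}.
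For (ii), negate the labels of $\Psi^{\mathrm b}(\br)$ to get a $(-1)$-patch in $\cM_0$.
These are the elements of $\cM_0$ whose left branch has positive sum.
\end{proof}

\begin{remark}\label{rem:turning}
In (i) the tree shows the full turning numbers.
Walk from the root to a leaf and record whether the sum of each branch entered is positive or negative, starting the record with a plus.
Count $+2$ for each change of sign at a left edge and $-2$ for each change at a right edge, and add $1$ if the leaf is a right child.
The total is the turning number of the corresponding corner.
Indeed, a change at a left edge is case (b) of Lemma~\ref{lem:peel}, where the detached patch lies two levels higher, and a change at a right edge is case (c), where it lies two levels lower.
\end{remark}

\section{From tangency to direction}\label{sec:tangency}

For ordinary quadrangulations, weights on local extrema of a distance can be traded for weights on vertex colors; see Fusy and Guitter \cite{FG} and the bijection of Ambj{\o}rn and Budd \cite{AB}.
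We prove a statement of the same kind for patches, by a different construction.
We write $\bq+1$, $-\bq$ and $2-\bq$ for the result of applying the corresponding operation to all labels.

\begin{proposition}\label{prop:theta}
There is a bijection $\Theta$ from the set of patches to itself that preserves the skeleton and has the following property.
For each $i$, the number of vertices of class $i$ in $\bq$ equals the number of vertices with label $i$ modulo $4$ in $\Theta(\bq)$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices.
Decompose $\bq$ by Lemma~\ref{lem:skeleton}.
Keep the skeleton and the single-vertex components, and replace every other component $\bq'$ by
\[
2-\Theta(2-\bq')\quad\text{if it is upper},\qquad\qquad -\Theta(\bq'+1)\quad\text{if it is lower}.
\]
The arguments of $\Theta$ are patches with fewer vertices than $\bq$.
By induction, each replacement permutes the components of given kind, half-perimeter and size.
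So $\Theta$ is a bijection, and it remains to compare the statistics in each region.

A single lower vertex is labeled $0$ and is a local minimum of $\bq$.
A single upper vertex is labeled $1$, lies on the outer face of $\bq$ and has a lower neighbor.
In both cases the class equals the label.

Let $\bq'$ be a larger upper component.
Its outer vertices labeled $1$ have class $1$, both in $\bq$ and in $2-\bq'$.
Any other vertex of $\bq'$ has the same neighbors in $\bq$ as in $\bq'$, and is not on the outer face of $\bq$.
If it is a local minimum, it is not on the outer face of $\bq'$ either.
So passing from $\bq$ to $2-\bq'$ exchanges the classes $0$ and $2$, and fixes $1$ and $3$.
The map $j\mapsto2-j$ permutes the labels modulo $4$ in the same way.
The claim for this region follows from the induction hypothesis.

Let $\bq'$ be a larger lower component.
Its outer vertices labeled $0$ have class $3$ in $\bq$ and class $1$ in $\bq'+1$.
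Any other vertex of $\bq'$ again keeps its neighbors and is not on the outer face of $\bq$.
If it is a local maximum, it is not on the outer face of $\bq'$.
Since the shift changes all parities, passing from $\bq$ to $\bq'+1$ fixes the classes $0$ and $2$, and exchanges $1$ and $3$.
The map $j\mapsto-j$ does the same to the labels modulo $4$, which proves the claim for this region.
\end{proof}

Applying $\Theta$ right after $\Psi^{\mathrm b}$ proves Theorem~\ref{thm:trees} for the classification by tangency.
It also shows that $F^{(p)}$, for $p>0$, is the same for both classifications.

\section{Enumeration}\label{sec:enum}

Let $T_c(\bt)$ count primitive signed trees of charge $c$, with weight $t_i$ for each leaf of type $i$.
By Proposition~\ref{prop:trees}, for $c\ge1$,
\begin{equation}\label{eq:TP}
T_c=\sum_{p\ge c}\binom{p-1}{c-1}P^{(0)}_p,\qquad T_{-c}=\sum_{p\ge c}\binom{p-1}{c-1}P^{(2)}_p.
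\end{equation}

\begin{lemma}\label{lem:swap}
For $c\ne0$, the series $T_c$ is symmetric in $t_0$ and $t_1$. The same holds for $P^{(0)}_p$.
\end{lemma}

\begin{proof}
In a primitive tree of non-zero charge, two sibling leaves never have opposite signs.
Exchange the two branches at every vertex that has a child leaf with a positive edge.
This involution preserves the charges of all subtrees, exchanges the types $0$ and $1$, and does not change the types $2$ and $3$.
The second claim follows because \eqref{eq:TP} is triangular, and finite in each degree.
\end{proof}

From now on we work with power series in $\bt$ whose coefficients are polynomials in $1/x$ and $1/(1-x)$.
By partial fractions, such a series is determined by its polar parts at $x=0$ and $x=1$ and its value at infinity.
The notation $[x^{-q}]$ refers to the expansion at $x=0$.
We will use that
\begin{equation}\label{eq:coef}
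[x^{-q}]\,x^{-a}(1-x)^{-b}=\binom{a+b-q-1}{a-q}\qquad(a,b\ge0).
\end{equation}
Put $W_j(x)=\sum_{p\ge1}P^{(j)}_px^{-p-1}$.

\begin{proposition}\label{prop:quadratic}
Let $S=T_0(t_1,t_0,t_2,t_3)$ and $R_i=t_i-S$.
Then $m=S/(x(1-x))+W_0(x)+W_2(1-x)$ satisfies
\begin{equation}\label{eq:quadratic}
m=\Bigl(m+\frac{R_1}x+\frac{R_2}{1-x}\Bigr)\Bigl(m+\frac{R_0}x+\frac{R_3}{1-x}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $A_c$ count all signed trees of charge $c$, where leaves of types $0,1,2,3$ have weights $R_1,R_0,R_2,R_3$.
For the moment the $R_i$ are independent variables.
Splitting at the root shows that $A=\sum_cA_cz^c$ satisfies
\begin{equation}\label{eq:A}
A=z^{-1}\bigl(z(A+R_1)+A+R_2\bigr)\bigl(z(A+R_0)+A+R_3\bigr).
\end{equation}

As in \cite{BEP20,Zon}, we pass to primitive trees by substitution.
Contract each maximal balanced proper subtree to a leaf.
This does not change the charges at the remaining vertices, so the result is a primitive tree.
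Conversely, any leaf of a primitive tree may be kept or replaced by any balanced tree.
Hence $A_c=T_c(t_1,t_0,t_2,t_3)$ with $t_i=R_i+A_0$.
This change of variables is invertible, and it gives $A_0=S$ and $R_i=t_i-S$.
By Lemma~\ref{lem:swap}, $A_c=T_c(\bt)$ for $c\ne0$.

Now set $z=(1-x)/x$.
We have
\[
\sum_{c}\binom{p-1}{c-1}z^c=\frac{1-x}{x^p},\qquad\sum_{c}\binom{p-1}{c-1}z^{-c}=\frac{x}{(1-x)^p},
\]
so \eqref{eq:TP} gives $A=x(1-x)m$.
With this substitution \eqref{eq:A} becomes \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}\label{lem:lagrange}
Suppose that $m=(m+L)(m+L')$, where the three series have no constant term in $\bt$.
Then $M=m+L$ satisfies, for $p\ge1$,
\[
\frac{M^p}p=\sum_{i\ge1,\ j\ge0}\frac{(i+j-1)!}{i!\,j!}\binom{i+j-p-1}{i-p}L^iL'^j .
\]
\end{lemma}

\begin{proof}
The equation is equivalent to $M=L\,\bigl(1-L'/(1-M)\bigr)^{-1}$.
By Lagrange inversion, the coefficient of $L^i$ in $M^p/p$ is $\frac1i[z^{i-p}]\bigl(1-L'/(1-z)\bigr)^{-i}$.
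Expanding in $L'$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:lagrange} to \eqref{eq:quadratic}, with $L=R_1/x+R_2/(1-x)$.
Then
\[
M=\frac{t_1}x+\frac{t_2}{1-x}+W_0(x)+W_2(1-x).
\]
Expanding $L^iL'^j$ and using \eqref{eq:coef} gives $[x^{-p}]M=\Delta_{p,1}$, with $\Delta$ as in \eqref{eq:Delta}.

For $p=1$ this says $t_1=\Delta_{1,1}$.
The terms of $\Delta_{1,1}$ with $|\bn|=1$ add up to $R_1$, and the other terms form the sum in \eqref{eq:S}.
So $S$ solves \eqref{eq:S}.
The solution is unique because that sum has order $2$.
The remaining coefficients give $F^{(p)}=P^{(0)}_p=\Delta_{p+1,1}$, which is \eqref{eq:main} for $p>0$.
By section~\ref{sec:tangency} this holds for both classifications.

Finally let $p=-q<0$.
A base-$(-q)$ rigid quadrangulation is obtained from a base-$j$ one, with $j\geq1$, by distributing $q-1$ open rays over the $j$ columns that meet the base.
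This does not affect the corners, so
\[
F^{(-q)}=\sum_{j\ge1}\binom{j+q-2}{j-1}F^{(j)}.
\]
The formula for $p<0$ now follows from
\[
\sum_{j\ge1}\binom{j+q-2}{j-1}\binom{|\bn|-j-2}{n_0+n_1-j-1}
=[z^{n_0+n_1-2}](1-z)^{-q-n_2-n_3}=\binom{|\bn|+q-3}{n_0+n_1-2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:equal}
If all $t_i$ equal $t$, then all $R_i$ equal one series $R$, and $M=R/(x(1-x))+M^2$.
Therefore
\[
[x^{-p-1}]M=\sum_{n\geq0}\frac1{n+1}\binom{2n}n\binom{2n-p}{n-p}R^{n+1}.
\]
For $p=0$ this is the equation defining $R$ in \cite[Theorem~1]{Zon}, and for $p>0$ it is the formula given there.
The case $p<0$ follows by the summation above.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Take a patch of half-perimeter $1$ other than the single edge, and glue its two boundary edges together.
This is a bijection onto colorful quadrangulations of the sphere rooted at an edge from $0$ to $1$.
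Such a rooting is equivalent to marking a face $(0,1,2,1)$ or $(-1,0,1,0)$, and these two options are cases (b) and (c) of Lemma~\ref{lem:peel}.
By Theorem~\ref{thm:Budd}, for the classification by direction their generating functions are $Z(\bt)$ and $Z'=Z(t_3,t_0,t_1,t_2)$.
The two cases differ only in the weight of the single vertex that occurs when $\beta=0$.
Hence
\[
Z+Z'=F^{(1)}-t_0t_1,\qquad Z-Z'=(t_2-t_3)\sum_{\alpha\ge0}F^{(1+\alpha)}=(t_2-t_3)F^{(-1)},
\]
which gives \eqref{eq:Z}.

In case (b) the outer vertex labeled $1$ has a neighbor labeled $2$.
So the classes in the patch agree with the tangency classes given by $\Psi$.
Case (b) means that the word in the skeleton starts with $\sU$, and $\Theta$ preserves this.
Thus $Z$ is the same for both classifications.

Let $N=\sum_\bn N_\bn\bt^\bn$.
Rotation shows that $N$ is invariant under the cyclic shift of the $t_i$.
An automorphism of a flat disk that preserves all directions has a fixed point, and is therefore the identity.
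So rooting at a south-east corner gives $Z=\partial_{t_3}N$, and hence $Z'=\partial_{t_2}N$.
It follows that $(\partial_{t_2}+\partial_{t_3})N=F^{(1)}-t_0t_1$, which is symmetric in $t_0$ and $t_1$ by Lemma~\ref{lem:swap}.

The difference $N(t_0,t_1,t_2,t_3)-N(t_1,t_0,t_2,t_3)$ thus depends on $t_2$ and $t_3$ only through $t_2-t_3$.
It vanishes at $t_2=0$, because every disk has a south-west corner, so it is zero.
This transposition and the cyclic shift generate the symmetric group.
\end{proof}

\section{Double and \texorpdfstring{$k$}{k}-fold bases}\label{sec:bases}

\subsection{Counting double based rigid quadrangulations}

\begin{proof}[Proof of \eqref{eq:B}]
The end of the co-base has class $0$ in both classifications.
By Theorem~\ref{thm:Budd}(c), $t_0B_{p,q}$ therefore counts patches of half-perimeter $p$ whose root component is a single vertex of degree $q$.
This is a condition on the skeleton: the lines around the root region carry no letter $\sD$, and they cross $q$ edges in total.
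By Proposition~\ref{prop:theta} it suffices to treat the classification by direction.

An \emph{arm} is a line together with everything beyond it in the tree of regions.
Give each line the weight $y$.
Let $f(a)$ count the arms that leave a lower region, with $a$ marking the letters $\sD$ on the first line.
Let $g(b)$ count the arms that leave an upper region, with $b$ marking the letters $\sU$ on the first line.
Define linear forms on series in $a$ and in $b$ by
\[
\lambda(1)=t_0,\quad\lambda(a^\alpha)=P^{(3)}_\alpha,\qquad\qquad\mu(1)=t_1,\quad\mu(b^\beta)=P^{(1)}_\beta .
\]
They are well defined on power series, since $P^{(j)}_p$ has order at least $p+1$.

An arm consists of a word, a sequence of further arms, and a component of the half-perimeter prescribed by Lemma~\ref{lem:skeleton}.
Words are counted by $1/(1-a-b)$.
Hence
\begin{align*}
f(a)&=\sum_{\beta\ge0}\frac{c_\beta}{(1-a)^{\beta+1}},& c_\beta&=y\,\mu\Bigl(\frac{b^\beta}{1-g(b)}\Bigr),\\
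g(b)&=\sum_{\alpha\ge0}\frac{d_\alpha}{(1-b)^{\alpha+1}},& d_\alpha&=y\,\lambda\Bigl(\frac{a^\alpha}{1-f(a)}\Bigr).
\end{align*}
Here $c_\beta$ counts the arms leaving a lower region whose first word is $\sU^\beta$.
The first line of such an arm crosses $\beta+1$ edges.
With $\varphi=f(1-x)=\sum_\beta c_\beta x^{-\beta-1}$, we get
\begin{equation}\label{eq:Bphi}
1+\sum_{p,q\geq1}B_{p,q}\,y^px^{-q}=\frac1{1-\varphi}.
\end{equation}

We determine $\varphi$ by a Wiener--Hopf factorization.
The coefficient of $x^{-\beta-1}$ in $(1-\varphi)(1-g(x))$ is
\[
-\sum_{i\ge0}c_{\beta+i}\,[b^i](1-g(b))=-y\,\mu(b^\beta).
\]
In the same way, the coefficient of $(1-x)^{-\alpha-1}$ in its polar part at $x=1$ is $-y\lambda(a^\alpha)$.
Its value at infinity is $1$.
So
\[
(1-\varphi)(1-g(x))=1-y\widetilde M,\qquad \widetilde M=\frac{t_1}x+\frac{t_0}{1-x}+W_1(x)+W_3(1-x).
\]
Take logarithms.
The series $\log(1-g(x))$ has no pole at $x=0$, while $\log(1-\varphi)$ contains only negative powers of $x$.
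Therefore
\begin{equation}\label{eq:logphi}
-\log(1-\varphi)=\sum_{p,q\ge1}y^px^{-q}\,[x^{-q}]\frac{\widetilde M^p}p.
\end{equation}

By \eqref{eq:S}, the series $S$ is invariant under the cyclic shift of the $t_i$.
Shifting all indices by one in Proposition~\ref{prop:quadratic} shows that Lemma~\ref{lem:lagrange} applies to $\widetilde M$, with $L=R_1/x+R_0/(1-x)$ and $L'=R_2/x+R_3/(1-x)$.
Together with \eqref{eq:coef} it gives $[x^{-q}]\widetilde M^p/p=\Delta_{p,q}$.
Now \eqref{eq:Bphi} and \eqref{eq:logphi} give \eqref{eq:B}, with $\xi=1/x$.
\end{proof}

\subsection{Cutting a \texorpdfstring{$k$}{k}-fold base}

For the last step we return to the rigid quadrangulation itself.
The gluing below is the one used in \cite{Budd} and \cite[Section~2]{Zon}, in which rays are prolonged through the glued side.

\begin{proof}[Proof of \eqref{eq:kfold}]
Let $\br$ have a $k$-fold base with sides $s_1,\dots,s_k$.
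For $1\leq i<k$, let $v_i$ be the concave corner between $s_i$ and $s_{i+1}$, and let $\rho_i$ be the ray from $v_i$ that prolongs $s_i$.
Let $v_0$ be the root, and let $\rho_k$ be empty.

\emph{The pieces.}
Cut along $\rho_1$.
The part that contains $s_2$ has convex corners at both ends of $\rho_1$.
It must have further convex corners, since convex corners outnumber concave ones by four.
So it contains all of $s_2,\dots,s_k$.
In the immersion $\rho_2$ moves away from the line through $\rho_1$, so it stays in this part, and we can repeat the argument.

Thus the $\rho_i$ are disjoint and cut $\br$ into disks $\bd_1,\dots,\bd_k$.
The disk $\bd_i$ has $s_i\cup\rho_i$ as a side, with two convex ends.
For $i\ge2$ it also has $\rho_{i-1}$ as a side with two convex ends, and the two sides meet at $v_{i-1}$.

A ray that crosses $\rho_i$ is parallel to $\rho_{i-1}$ and $\rho_{i+1}$, so it stays in $\bd_i\cup\bd_{i+1}$.
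It does not end on the base, because it is parallel to $s_{i+1}$ and meets the line through $s_i$ only once.
Likewise, the second ray from $v_i$ stays in $\bd_i$ and does not end on the base.

In $\bd_i$, erase every ray that does not start at a concave corner of $\bd_i$, merging the faces on its two sides.
We get a rigid quadrangulation $\br_i$ rooted at $v_{i-1}$.
Suppose that $a_i$ rays cross $\rho_i$ from $\bd_i$ to $\bd_{i+1}$, and that $b_i-1$ rays cross it in the other direction.
Then $\br_i$ has base-length $\ell_i+a_i$, and $\br_{i+1}$ is double based with co-base-length $b_i$.
The crossings along $\rho_i$ occur in one of $\binom{a_i+b_i-1}{a_i}$ orders.

\emph{The inverse.}
Take any such $\br_1,\dots,\br_k$ and any such orders.
For $i<k$, place $v_i$ inside the $\ell_i$-th edge of the base of $\br_i$.
Glue the rest of this base to the co-base of $\br_{i+1}$, interleaving the endpoints of rays in the given order.
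Prolong these rays through the neighboring piece, and draw the second ray from $v_i$.
Each new segment runs along a single row or column of that piece, and the order of parallel segments is prescribed.
The result is the unique rigid quadrangulation with the given data.

\emph{The weights.}
The weighted corners of $\br$ are the weighted corners of the pieces.
The far end of $\rho_i$ has turning number $2$ in $\br_i$.
In $\br_{i+1}$ it is the first corner after the root and contributes $1$ to all later turning numbers, whereas in $\br$ it is straight.
By induction, a corner of $\br_{i+1}$ with turning number $\tau$ has turning number $\tau+i$ in $\br$.
This gives $\bt^{[i]}$ for the classification by direction.

From any point of $\rho_i$, the shortest path to $v_{i-1}$ is the straight segment along $\rho_i$ and $s_i$.
By induction, the shortest path from a point of $\bd_{i+1}$ to the root passes through $v_i$.
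Up to $v_i$ it stays in $\bd_{i+1}$, because the cuts are straight.
So a corner is right- or left-tangential in $\br$ exactly when it is so in its piece.
Only the parity of the turning number changes, which gives $\bt^{[i]}$ for the classification by tangency.
\end{proof}

This completes the proof of Theorem~\ref{thm:kfold}.
As a check, for equal weights \eqref{eq:kfold} gives $F^{(1,1)}=t^3+5t^4+33t^5+\cdots$ and $F^{(1,2)}=F^{(2,1)}=2t^4+15t^5+\cdots$, in agreement with \cite[Corollary~7]{Budd}.

\section{Outlook}\label{sec:outlook}

\subsubsection*{Finer weights}
Remark~\ref{rem:turning} reads every turning number off the tree.
Our enumeration, however, needs weights of period $4$, so that the two levels reached in cases (b) and (c) of Lemma~\ref{lem:peel} can be identified.
We have no closed formula for arbitrary weights $(t_j)_{j\in\Z}$.
We also treat direction and tangency separately, and do not determine their joint distribution.

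\subsubsection*{Non-recursive descriptions}
Like those of \cite{Zon,ADS}, our bijections are recursive.
It would be useful to have a direct description of $\Theta$, and a geometric operation on flat disks that explains the extra symmetry in Corollary~\ref{cor:sym}.

\subsubsection*{Large disks}
A uniform signed tree is a uniform binary tree with independent signs, and the primitive trees arise from it by contracting balanced subtrees.
In view of Remark~\ref{rem:turning}, this may be a convenient setting for studying the winding of the boundary of a large rigid quadrangulation, alongside the scaling limit of \cite{Ang}.

\end{document}
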